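\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
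\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\title[A Short Count of Quadratic Fields]{A Short Count of the Quadratic Fields with an Everywhere Good Elliptic Curve of Rational $j$-Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matschke and Mudigonda (2021) showed, under the $abc$-conjecture, that asymptotically $cx/\sqrt{\log x}$ real (or imaginary) quadratic fields of absolute discriminant at most $x$ carry an elliptic curve with rational $j$-invariant and good reduction everywhere, and they expressed $c$ as a series. We give a short proof in three steps:
\begin{enumerate}
\item The spacing of fractions shows that the index set of the series is sparse.
\item The identity $\log k=\sum_{p\mid k}\log p$ for squarefree $k$ gives an asymptotic for each term, a uniform bound for all terms, and a bound for the overlap of two terms.
\item Dominated convergence adds up the terms.
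\end{enumerate}
We need neither the Selberg--Delange method nor any estimate for least common multiples. The proof also corrects the series for $c$ in two places, and it shows under $abc$ alone that the real constant exceeds the imaginary one.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tate (see~\cite{ogg}), every elliptic curve over $\Q$ has a prime of bad reduction. Over a quadratic field there may be no such prime, even when the $j$-invariant is rational; an example is a curve over $\Q(\sqrt6)$ with $j=20^3$. Call a quadratic field \emph{admissible} if some elliptic curve over it has rational $j$-invariant and good reduction at every prime.

\begin{question}
How many admissible fields are there up to a given discriminant?
\end{question}

Write $R(x)$ and $I(x)$ for the numbers of real and of imaginary admissible fields $K$ with $|\Delta_K|\le x$. Setzer~\cite{setzer} characterized the admissible fields. Clemm and Trebat-Leder~\cite{ctl} corrected one condition in his criterion and deduced that $R(x)$ and $I(x)$ are both $\gg x/\sqrt{\log x}$. Matschke and Mudigonda~\cite[Thm.~A]{mm} then obtained asymptotic formulae under the $abc$-conjecture. Theirs is the only proof known to us, and our aim is to give a simpler one.

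\subsection{Main results}

Following~\cite{ctl}, a squarefree integer $d$ is \emph{good} if $dt^2=r^3-1728$ for some integers $r,t$ such that
\begin{equation}\label{eq:good}
2\mid r\ \Longrightarrow\ r\equiv0,4\md{16},
\qquad\qquad
3\mid r\ \Longrightarrow\ r\equiv12\md{27}.
\end{equation}
Let $\epsilon_d=1$ if $d\equiv1\md4$ and $\epsilon_d=-1$ otherwise, and put
\[\cD:=\{\epsilon_dd : d\text{ good}\}.\]
For $\delta\in\cD$ let $\psi_\delta$ be the Kronecker symbol $\leg{4\delta}{\cdot}$, and define
\[
C_\delta:=\Bigg(\frac{L(1,\psi_\delta)}{\pi\zeta(2)}
\prod_{p\mid2\delta}\Big(1+\frac1p\Big)^{-1}
\prod_{\psi_\delta(p)=1}\Big(1-\frac1{p^2}\Big)\Bigg)^{1/2},
\qquad
\lambda_\delta:=\begin{cases}
3/2&\delta\equiv1\md8,\\
1&\delta\equiv5\md8,\\
1/4&\delta\text{ even.}
\end{cases}
\]

\begin{maintheorem}\label{thm:main}
If the $abc$-conjecture holds, then
\[R(x)\sim\frac{c_Rx}{\sqrt{\log x}}
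\quad\text{and}\quad
I(x)\sim\frac{c_Ix}{\sqrt{\log x}},\]
where the constants are given by the convergent series
\[
c_R=\sum_{\delta\in\cD}\kappa_\delta,\qquad
c_I=\sum_{\delta\in\cD,\ \delta>0}\kappa_\delta,\qquad
\kappa_\delta:=\frac{\lambda_\delta C_\delta}{|\delta|\,2^{\omega(\delta)}}.
\]
\end{maintheorem}

This is \cite[Thm.~A]{mm} with two corrections to the series printed there. First, when $d$ is odd and both $d$ and $-d$ are good, as happens for $d=7$, they produce the same fields and must be counted once. Second, negative good $d\equiv2\md8$ do contribute to $c_R$. In Section~\ref{sec:compare} we explain both points and check that the series otherwise agree term by term.

In this form the series for $c_I$ is a subseries of that for $c_R$. This gives the following inequality, which is obtained in \cite[Cor.~E]{mm} from a computation and an explicit numerical hypothesis on the frequency of good $d$.

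\begin{maincorollary}\label{cor:bias}
If the $abc$-conjecture holds, then $c_R>c_I>0$.
\end{maincorollary}

\subsection{Techniques and an overview of the proofs}

As in \cite{ctl,mm}, we start from Setzer's criterion, which presents the admissible fields as a union of families indexed by $\delta\in\cD$. Let $R_\delta(x)$ count the real fields in one family. We prove four statements.
\begin{enumerate}[(a)]
\item\label{it:a} Under $abc$, the series $\sum_{\delta\in\cD}|\delta|^{-1}\log^{3/2}|\delta|$ converges.
\item\label{it:b} Uniformly in $\delta$, we have $R_\delta(x)\ll|\delta|^{-1}\log^{3/2}|\delta|\cdot x/\sqrt{\log x}$.
\item\label{it:c} For fixed $\delta$, we have $R_\delta(x)\sim\kappa_\delta x/\sqrt{\log x}$.
\item\label{it:d} Two fixed distinct families share $o(x/\sqrt{\log x})$ fields.
\end{enumerate}
Now assign each field to the first family containing it. By \ref{it:a} and \ref{it:b} we may take the limit one family at a time, and \ref{it:c} and \ref{it:d} evaluate the limits.

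The main saving is that \ref{it:c} and \ref{it:d} need no error terms and no uniformity. In \cite{mm} both are proved uniformly by the Selberg--Delange method, which calls for convexity bounds and a lower bound for $L(1,\chi)$. The overlaps are then summed over all pairs, which calls for a theorem on least common multiples in sparse sets. All of this disappears. We derive \ref{it:b}, \ref{it:c} and \ref{it:d} from one elementary identity (Lemma~\ref{lem:identity}). That identity also yields equidistribution in residue classes without any expansion in characters, and Hilbert reciprocity replaces the case-by-case compatibility checks of \cite[\S5]{mm}.

The individual tools are not new. Combining the identity with a real Tauberian theorem is Wirsing's method~\cite{wirsing}, and its use for uniform upper bounds is familiar from work of Hall and of Halberstam and Richert~\cite{hr}. Statement \ref{it:a} follows from a special case of \cite[Thm.~B]{mm}, which we reprove. We keep the division into two cases made there, as well as the height bound, which is due to Granville~\cite{granville}. However, we get the height bound straight from $abc$, and a standard spacing argument takes the place of units in real quadratic fields.

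\subsection{Future work}

The $abc$-conjecture is used only for \ref{it:a}, where it would suffice to know that $O(D/\log^3D)$ good $d$ have $|d|\le D$. A direct unconditional proof of this would be of interest. Browning and Chan~\cite{bc} save a smaller power of the logarithm in a related problem, assuming a weak Hall--Lang conjecture for curves such as ours. Jeong, Oh and Park~\cite{jop} report that OpenAI has announced a proof of Vojta's truncated height inequality, which implies $abc$. We have not examined that proof and do not use it.

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we quote and proves the height bound. Statements \ref{it:a}, \ref{it:b} and \ref{it:c} are proved in Sections~\ref{sec:twists}, \ref{sec:upper} and~\ref{sec:const}. Section~\ref{sec:proof} contains \ref{it:d} and the proofs of the main results. Section~\ref{sec:compare}, on which nothing else depends, compares our constants with those of~\cite{mm}.

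\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letter $p$ denotes a prime, $\omega(n)$ is the number of primes dividing $n$, and $\varphi$ is Euler's function. Squarefree integers may have either sign. Implied constants are absolute unless a subscript indicates otherwise. For a set $P$ of primes, $\cN_P$ is the set of positive squarefree integers with all prime factors in $P$, and
\[
N_P(y):=\#\{k\in\cN_P:k\le y\},\qquad
F_P(s):=\sum_{k\in\cN_P}k^{-s}=\prod_{p\in P}(1+p^{-s})\quad(s>1).
\]
The variable $s$ is always real.

\subsection{Some analytic facts}

We use the following textbook results, all of which are in~\cite{mv}. Chebyshev's bound is $\sum_{p\le z}\log p\ll z$. The prime number theorem for a fixed modulus $q$ says that for $\gcd(h,q)=1$, $\eta>0$ and $z\ge1$,
\begin{equation}\label{eq:pnt}
\sum_{p\le z,\ p\equiv h\md q}\log p=\frac z{\varphi(q)}+O(\eta z)+O_{\eta,q}(1).
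\end{equation}
A nonprincipal character $\psi$ modulo $q$ has $L(1,\psi)\neq0$. It also has $L(s,\psi)\ll\log q$ for $s\ge1$, as one sees by bounding the first $q$ terms trivially and summing the rest by parts.

\begin{theorem}[{Hardy--Littlewood--Karamata, see \cite[Thm.~5.11]{mv}}]\label{thm:karamata}
Let $a_n\ge0$ and $\alpha,\beta>0$. If $\sum_na_nn^{-s}$ converges for $s>1$ and is $\sim\alpha(s-1)^{-\beta}$ as $s\to1^+$, then
\[\sum_{n\le y}\frac{a_n}n\sim\frac{\alpha\log^\beta y}{\Gamma(\beta+1)}\qquad(y\to\infty).\]
\end{theorem}

\subsection{Hilbert symbols}

We recall some facts from \cite[Chs.~III--IV]{serre}. At each place $\nu$ of $\Q$, the symbol $(a,b)_\nu\in\{\pm1\}$ is symmetric and bimultiplicative on $\Q_\nu^\times$, and $(a,-a)_\nu=(a,1-a)_\nu=1$. We have $(a,b)_\infty=-1$ exactly when $a,b<0$. For $p$-adic units $a,b$,
\[
(a,p^ib)_p=\leg ap^i\quad(p\text{ odd}),\qquad (a,b)_2=(-1)^{(a-1)(b-1)/4}\quad(p=2).
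\]
For $a,b\in\Q^\times$, Hilbert reciprocity states that $\prod_\nu(a,b)_\nu=1$. By the Hasse--Minkowski theorem, $a$ is a norm from $\Q(\sqrt b)$ if and only if $(a,b)_\nu=1$ for all $\nu$.

\subsection{The \texorpdfstring{$abc$}{abc}-conjecture and a consequence}

\begin{conjecture}[Masser--Oesterl\'e]
Let $\gamma>0$. All nonzero coprime integers with $a+b+c=0$ satisfy $\max(|a|,|b|,|c|)\ll_\gamma\big(\prod_{p\mid abc}p\big)^{1+\gamma}$.
\end{conjecture}

\begin{lemma}[cf.\ Granville~\cite{granville}]\label{lem:height}
Assume $abc$ and let $\eta>0$. If nonzero integers $d,r,t$ satisfy $dt^2=r^3-1728$, then $|r|\ll_\eta|d|^{1+\eta}$.
\end{lemma}

\begin{proof}
We have $|dt|=|d|^{1/2}|r^3-1728|^{1/2}\ll|d|^{1/2}|r|^{3/2}$. Divide the three terms of the equation by their greatest common divisor, which is at most $1728$, and apply $abc$. This gives
\[|r|^3\ll_\gamma|rdt|^{1+\gamma}\ll_\gamma\big(|d||r|^5\big)^{(1+\gamma)/2}.\]
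Hence $|r|^{1-5\gamma}\ll_\gamma|d|^{1+\gamma}$, and we take $\gamma$ small.
\end{proof}

\subsection{Identifying the admissible fields}

Elliptic curves enter the proof only through the following criterion.

\begin{theorem}[{Setzer~\cite{setzer}, as corrected in \cite[Thm.~2.1]{ctl}}]\label{thm:setzer}
Let $m\ne1$ be squarefree. The field $K=\Q(\sqrt m)$ is admissible if and only if there is a good $d$ dividing $\Delta_K$ such that
\begin{enumerate}[(i)]
\item $\epsilon_dd$ is a norm from $K$;
\item $m\equiv1\md4$ if $d\equiv\pm3\md8$;
\item $m\equiv4+d\md{16}$ if $d$ is even.
\end{enumerate}
\end{theorem}

In view of (iii), the condition $d\mid\Delta_K$ may be replaced by $d\mid m$. As recorded in \cite[\S2]{ctl}, the integers $\pm1$ are not good, because the curves $\pm t^2=r^3-1728$ have no integral point with $t\ne0$. Thus every $\delta\in\cD$ is squarefree, with $|\delta|\ge2$ and $\delta\not\equiv3\md4$. In particular $\psi_\delta$ is a nonprincipal character modulo $4|\delta|$. We put
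\[P_\delta:=\{p:\psi_\delta(p)=1\}.\]

\begin{definition}
For $\delta\in\cD$, let $\cM_\delta$ be the set of squarefree multiples $m$ of $\delta$ such that $(\delta,m)_\nu=1$ for all $\nu$ and
\begin{equation}\label{eq:two}
m\equiv1\md4\ \text{ if }\delta\equiv5\md8,\qquad
m\equiv4-\delta\md{16}\ \text{ if $\delta$ is even}.
\end{equation}
Let $R_\delta(x)$ and $I_\delta(x)$ count the positive and the negative $m\in\cM_\delta$ with $|\Delta_{\Q(\sqrt m)}|\le x$.
\end{definition}

Theorem~\ref{thm:setzer} now says that $\Q(\sqrt m)$ is admissible if and only if $m\in\bigcup_{\delta\in\cD}\cM_\delta$. Every squarefree multiple of $\delta$ can be written uniquely as
\begin{equation}\label{eq:shape}
m=\pm2^i|\delta|k,\qquad i\in\{0,1\},\quad k>0\text{ squarefree and coprime to }2\delta.
\end{equation}
For $p\nmid2\delta$ we have $(\delta,m)_p=\psi_\delta(p)^{\operatorname{ord}_pk}$. So the conditions at these primes say exactly that $k\in\cN_{P_\delta}$.

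\section{Twists of \texorpdfstring{$t^2=r^3-1728$}{a Mordell curve}}\label{sec:twists}

\begin{proposition}\label{prop:sparse}
Assume $abc$. For $D\ge2$ and $\eta>0$, there are $O_\eta(D^{2/3+\eta})$ good $d$ with $|d|\le D$. Consequently
\begin{equation}\label{eq:summable}
\sum_{\delta\in\cD}\frac{\log^{3/2}|\delta|}{|\delta|}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $dt^2=r^3-1728$ with $d$ squarefree, $|d|\le D$ and $r$ as in \eqref{eq:good}. Since $r$ determines $d$, it is enough to count the possible $r$. By \eqref{eq:good} we have $r\ne0,12$, so Lemma~\ref{lem:height} gives $|r-12|\le X$ for some $X$ with $2\le X\ll_\eta D^{1+\eta}$. Write the two factors of $r^3-1728$ as
\[r-12=au^2,\qquad(r+6)^2+108=bv^2,\]
with $a,b$ squarefree and $b,u,v\ge1$. The second factor is congruent to $432$ modulo the first, so $\gcd(a,b)\mid6$. Therefore $|a|b=\gcd(a,b)^2|d|\le36D$.

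The number of $r$ with $|a|\le D^{1/3}$ is at most
\[\sum_{1\le|a|\le D^{1/3}}\sqrt{X/|a|}\ll X^{1/2}D^{1/6}.\]

For all other $r$ we have $b\le36D^{2/3}$. Fix $b$ and put $w=|r+6|$. Then $b-(w/v)^2=108/v^2$. Hence the rational number $w/v$ determines $v$ and $w$, and
\[0<\sqrt b-w/v\le108/v^2.\]
The fractions $w/v$ with $V\le v<2V$ thus lie in an interval of length $108/V^2$. Any two of them are at least $1/(4V^2)$ apart, so there are at most $433$. As $v\ll X$, each $b$ arises from $O(\log X)$ values of $r$.

The total is $\ll X^{1/2}D^{1/6}+D^{2/3}\log X\ll_\eta D^{2/3+\eta}$. Summing over dyadic ranges of $|\delta|$ gives \eqref{eq:summable}.
\end{proof}

\section{A Uniform Upper Bound}\label{sec:upper}

The next lemma is the source of all our remaining estimates.

\begin{lemma}\label{lem:identity}
For any set $P$ of primes, any $A\subseteq\NN$ and any $y\ge1$,
\begin{equation}\label{eq:identity}
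\#\{k\in\cN_P\cap A:k\le y\}\cdot\log(ey)
=\sum_{\substack{\ell\in\cN_P\\ \ell\le y}}\ \sum_{\substack{p\in P,\ p\le y/\ell\\ p\ell\in A}}\log p+O(y).
\end{equation}
In particular, if $x\ge3$ and $1\le y\le x$, then
\begin{equation}\label{eq:upper}
N_P(y)\ll\frac y{\log(ey)}\,F_P\Big(1+\frac1{\log x}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{k\le y}\log(ey/k)\le2y$, the left side of \eqref{eq:identity} is $\sum\log k+O(y)$, the sum being over the $k$ that are counted. Substituting $\log k=\sum_{p\ell=k}\log p$ gives those terms of the double sum in which $p\nmid\ell$. The terms with $p\mid\ell$ add at most $\sum_p(y/p^2)\log p\ll y$.

For \eqref{eq:upper}, take $A=\NN$. By Chebyshev's bound the inner sum is $\ll y/\ell$, and $1/\ell\le e\,\ell^{-1-1/\log x}$ for $\ell\le x$. The term $O(y)$ is absorbed because $F_P\ge1$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $\delta\in\cD$. Then
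\[
F_{P_\delta}(s)\ll\sqrt{\frac{\log|\delta|}{s-1}}\quad(1<s\le2),
\qquad
F_{P_\delta}(s)\sim C_\delta\sqrt{\frac\pi{s-1}}\quad(s\to1^+),
\]
and $C_\delta>0$.
\end{lemma}

\begin{proof}
We have
\[
F_{P_\delta}(s)^2=\frac{\zeta(s)L(s,\psi_\delta)}{\zeta(2s)}
\prod_{p\mid2\delta}(1+p^{-s})^{-1}\prod_{p\in P_\delta}(1-p^{-2s}),
\]
because on both sides the Euler factor is $(1+p^{-s})^2$ at $p\in P_\delta$ and $1$ elsewhere. The two products are at most $1$ and are continuous and nonzero at $s=1$. The claims follow from $\zeta(s)=1/(s-1)+O(1)$, $L(s,\psi_\delta)\ll\log|\delta|$ and $L(1,\psi_\delta)\ne0$.
\end{proof}

\begin{proposition}\label{prop:uniform}
For all $\delta\in\cD$ and $x\ge3$,
\[R_\delta(x)+I_\delta(x)\ll\frac{\log^{3/2}|\delta|}{|\delta|}\cdot\frac x{\sqrt{\log x}}.\]
\end{proposition}

\begin{proof}
Put $y=x/|\delta|$. By \eqref{eq:shape} the left side is at most $4N_{P_\delta}(y)$, so we may assume that $y\ge1$. Then $\log x\le\log(ey)\log(e|\delta|)$, so \eqref{eq:upper} and Lemma~\ref{lem:euler} give
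\[N_{P_\delta}(y)\ll\frac x{|\delta|}\cdot\frac{\log|\delta|}{\log x}\cdot\sqrt{\log|\delta|\,\log x}.\qedhere\]
\end{proof}

\section{The Constant for One Family}\label{sec:const}

Throughout this section $\delta\in\cD$ is fixed and $q:=4|\delta|$. We first count $\cN_{P_\delta}$ in a single residue class.

\begin{lemma}\label{lem:class}
If $\psi_\delta(h)=1$, then as $y\to\infty$,
\[\#\{k\in\cN_{P_\delta}:k\le y,\ k\equiv h\md q\}\sim\frac{2C_\delta}{\varphi(q)}\cdot\frac y{\sqrt{\log y}}.\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:identity} with $P=P_\delta$ and with $A$ the class of $h$. Every $\ell\in\cN_{P_\delta}$ has $\psi_\delta(\ell)=1$, so a prime with $p\ell\equiv h\md q$ lies in $P_\delta$ automatically. The inner sum therefore runs over all primes up to $y/\ell$ in one reduced class modulo $q$. By \eqref{eq:pnt}, the right side of \eqref{eq:identity} equals
\[
\Big(\frac1{\varphi(q)}+O(\eta)\Big)\,y\sum_{\ell\in\cN_{P_\delta},\ \ell\le y}\frac1\ell+O_{\eta,q}(y)
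\]
for every $\eta>0$. By Lemma~\ref{lem:euler} and Theorem~\ref{thm:karamata}, the sum over $\ell$ is $\sim2C_\delta\sqrt{\log y}$, since $\Gamma(3/2)=\sqrt\pi/2$. Divide by $y\sqrt{\log y}$, let $y\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:family}
We have $R_\delta(x)\sim\kappa_\delta x/\sqrt{\log x}$. The same asymptotic holds for $I_\delta(x)$ if $\delta>0$, while $I_\delta(x)=0$ if $\delta<0$.
\end{proposition}

\begin{proof}
If $\delta,m<0$ then $(\delta,m)_\infty=-1$, which proves the last claim. In the other cases fix the sign of $m$; then $(\delta,m)_\infty=1$.

Next, every nonzero integer $m$ satisfying \eqref{eq:two} has $(\delta,m)_2=1$. Indeed, if $\delta\equiv1\md8$ then $\delta$ is a $2$-adic square, and if $\delta\equiv5\md8$ then $\delta\equiv m\equiv1\md4$. If $\delta$ is even, then $m\equiv4-\delta\equiv-\delta(1-\delta)\md{16}$. So $m$ is $-\delta(1-\delta)$ times a $2$-adic square, and $(\delta,-\delta)_2=(\delta,1-\delta)_2=1$.

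Write $m$ as in \eqref{eq:shape}. The squarefree multiples of $\delta$ that satisfy \eqref{eq:two} fall into the following classes, on each of which $|\Delta_{\Q(\sqrt m)}|=\rho|\delta|k$ for a constant $\rho$.
\[
\begin{array}{llcc}
\toprule
\delta&m&i&\rho\\
\midrule
1\bmod8&1\bmod4&0&1\\
&3\bmod4&0&4\\
&2\bmod8&1&8\\
&6\bmod8&1&8\\
5\bmod8&1\bmod4&0&1\\
\text{even}&(4-\delta)\bmod16&0&4\\
\bottomrule
\end{array}
\]
For each $\delta$, the sum of $1/\rho$ over its rows is $\lambda_\delta$.

Fix a row. Its congruence confines $k$ to one odd class modulo $4$ if $\delta$ is odd, and to one odd class modulo $8$ if $\delta$ is even. At an odd prime $p\mid\delta$ we have
\[(\delta,m)_p=(\delta,\pm2^i|\delta|)_p\leg kp,\]
so the condition $(\delta,m)_p=1$ confines $k$ to half of the reduced classes modulo $p$. By the Chinese remainder theorem, these conditions together select exactly $\varphi(q)/2^{\omega(\delta)+1}$ reduced classes modulo $q$, for either parity of $\delta$.

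Let $k$ be any positive integer in a selected class, and let $m=\pm2^i|\delta|k$. Then $(\delta,m)_\nu=1$ for $\nu=\infty$ and for $\nu\mid2\delta$, so Hilbert reciprocity gives
\[\psi_\delta(k)=\prod_{p\nmid2\delta}(\delta,m)_p=1.\]
Thus Lemma~\ref{lem:class} applies to every selected class. The only remaining conditions are $k\in\cN_{P_\delta}$ and $k\le x/(\rho|\delta|)$. Hence the row contributes asymptotically
\[
\frac{\varphi(q)}{2^{\omega(\delta)+1}}\cdot\frac{2C_\delta}{\varphi(q)}\cdot\frac x{\rho|\delta|\sqrt{\log x}}
=\frac1\rho\cdot\frac{C_\delta}{|\delta|2^{\omega(\delta)}}\cdot\frac x{\sqrt{\log x}}.
\]
Summing over the rows finishes the proof.
\end{proof}

\section{Summing the Families: Proving Theorem~\ref{thm:main} and Corollary~\ref{cor:bias}}\label{sec:proof}

\begin{lemma}\label{lem:overlap}
For fixed distinct $\delta,\delta'\in\cD$, the number of $m\in\cM_\delta\cap\cM_{\delta'}$ with $|m|\le x$ is $o(x/\sqrt{\log x})$.
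\end{lemma}

\begin{proof}
Write $P=P_\delta$, $P'=P_{\delta'}$ and $s=1+1/\log x$. Each such $m$ is the product of a divisor of $2\delta\delta'$, of either sign, and an element of $\cN_{P\cap P'}$. By \eqref{eq:upper} and Lemma~\ref{lem:euler}, their number is
\[
\ll_{\delta,\delta'}\frac x{\log x}\cdot\frac{F_P(s)}{F_{P\setminus P'}(s)}
\ll_\delta\frac x{\sqrt{\log x}}\cdot\frac1{F_{P\setminus P'}(s)}.
\]
None of $\delta,\delta',\delta\delta'$ is a square, so $\psi_\delta$ and $\psi_{\delta'}$ induce distinct nonprincipal real characters modulo $4|\delta\delta'|$. Some reduced class therefore has $\psi_\delta=1$ and $\psi_{\delta'}=-1$. The primes in this class lie in $P\setminus P'$, and the sum of their reciprocals diverges by \eqref{eq:pnt}. Hence $F_{P\setminus P'}(s)\to\infty$ as $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:bias}]
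List the elements of $\cD$ as $\delta_1,\delta_2,\dots$ without repetition. Let $R_n^*(x)$ be the number of $m$ that are counted by $R_{\delta_n}(x)$ and lie in none of $\cM_{\delta_1},\dots,\cM_{\delta_{n-1}}$. By Theorem~\ref{thm:setzer},
\[\frac{\sqrt{\log x}}x\,R(x)=\sum_n\frac{\sqrt{\log x}}x\,R_n^*(x).\]
As $x\to\infty$, the $n$th term tends to $\kappa_{\delta_n}$, by Proposition~\ref{prop:family} and $n-1$ applications of Lemma~\ref{lem:overlap}. By Proposition~\ref{prop:uniform} it is $\ll|\delta_n|^{-1}\log^{3/2}|\delta_n|$ for all $x\ge3$, and this bound is summable by \eqref{eq:summable}. By dominated convergence, $\sum_n\kappa_{\delta_n}$ is finite and is the limit of the left side. The same argument applies to $I(x)$, where the terms with $\delta_n<0$ vanish.

Finally, every $\kappa_\delta$ is positive. The identities $16^3-1728=37\cdot8^2$ and $20^3-1728=2\cdot56^2$ show that $37$ and $-2$ belong to $\cD$. Therefore $c_I\ge\kappa_{37}>0$ and $c_R-c_I\ge\kappa_{-2}>0$.
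\end{proof}

\section{Comparing the Constants}\label{sec:compare}

In \cite[Thm.~A]{mm} the two constants are written as
\begin{equation}\label{eq:printed}
\sum_{d\text{ good}}\frac{c_dc'_{d,R}}{|d|2^{\omega(d)}}
\qquad\text{and}\qquad
\sum_{d\text{ good}}\frac{c_dc'_{d,I}}{|d|2^{\omega(d)}},
\end{equation}
where
\[
c_d^2=\frac{L(1,\chi_d)}{\pi\zeta(2)}\prod_{p\mid d}\Big(1+\frac1p\Big)^{-1}\prod_{\chi_d(p)=1}\Big(1-\frac1{p^2}\Big).
\]
With $\delta=\epsilon_dd$, the completely multiplicative function $\chi_d$ agrees with $\psi_\delta$ on primes, except that $\chi_d(2)=1$ for odd $d$. So $c_d=C_\delta$ for even $d$. For odd $d$, passing from $C_\delta^2$ to $c_d^2$ replaces a factor $\frac23$ by $2\cdot\frac34$, and so $c_d=\frac32C_\delta$. It follows that
\[
\kappa_\delta=\frac{c_dc'_d}{|d|2^{\omega(d)}},\qquad
c'_d:=\begin{cases}
1&d\equiv\pm1\md8,\\
2/3&d\equiv\pm3\md8,\\
1/4&d\text{ even.}
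\end{cases}
\]
In \cite[Lem.~5.1]{mm}, $c'_{d,I}$ equals $c'_d$ if $\delta>0$ and $0$ if $\delta<0$, in agreement with Proposition~\ref{prop:family}. Likewise $c'_{d,R}=c'_d$, except in the second case below. Thus \eqref{eq:printed} differs from our series in exactly two ways.

\subsection{Opposite odd values of \texorpdfstring{$d$}{d}}

For odd $d$ we have $\epsilon_{-d}(-d)=\epsilon_dd$, so Theorem~\ref{thm:setzer} imposes identical conditions for $d$ and for $-d$. Both can be good:
\[(-15)^3-1728=-7\cdot27^2,\qquad255^3-1728=7\cdot1539^2,\]
and $-15\equiv255\equiv12\md{27}$. The series \eqref{eq:printed} count such a family twice. The overlap estimate in \cite[\S6]{mm} needs $\chi_d\ne\chi_{d'}$, which fails for these pairs.

\subsection{Negative \texorpdfstring{$d\equiv2\pmod 8$}{d congruent to 2 modulo 8}}

For these $d$ the value given in \cite{mm} is $c'_{d,R}=0$, whereas Proposition~\ref{prop:family} gives $1/4$. Condition (iii) of Theorem~\ref{thm:setzer} says that $m/d\equiv d+1\md8$, and in \cite[\S5]{mm} this congruence is imposed on $|m/d|$ instead. The case does occur: $(-44)^3-1728=-1358\cdot8^2$, so $d=-1358=-2\cdot7\cdot97$ is good. With this $d$, the real field with $m=1358\cdot61$ satisfies Theorem~\ref{thm:setzer}, because
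\[
m\equiv4+d\md{16},\quad -61\equiv3^2\md7,\quad-61\equiv6^2\md{97},\quad1358\equiv4^2\md{61}.
\]

\medskip

If each odd pair $\pm d$ is counted once, and $c'_{d,R}=1/4$ is used for all even $d$, then \eqref{eq:printed} becomes exactly the pair of series in Theorem~\ref{thm:main}. The two corrections move $c_R$ in opposite directions, and we have not bounded their net effect. The numerical ranges in \cite[Cors.~D and~E]{mm} were derived from the uncorrected series, so they should be recomputed; we make no claim about them here.

\begin{thebibliography}{99}

\bibitem{bc}
T.~Browning and S.~Chan, \emph{Almost all quadratic twists of an elliptic curve have no integral points}, arXiv:2401.04375.

\bibitem{ctl}
A.~Clemm and S.~Trebat-Leder, \emph{Elliptic curves with everywhere good reduction}, J. Number Theory \textbf{161} (2016), 135--145; arXiv:1410.0651.

\bibitem{granville}
A.~Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. IMRN (2007), no.~8.

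\bibitem{hr}
H.~Halberstam and H.-E.~Richert, \emph{On a result of R.~R.~Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{jop}
K.~Jeong, G.~Oh and J.~Park, \emph{Counting elliptic curves over $\Q$ by conductor}, arXiv:2612.24983.

\bibitem{mm}
B.~Matschke and A.~S.~Mudigonda, \emph{Quadratic fields admitting elliptic curves with rational $j$-invariant and good reduction everywhere}, arXiv:2103.09814.

\bibitem{mv}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{ogg}
A.~P.~Ogg, \emph{Abelian curves of $2$-power conductor}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 143--148.

\bibitem{serre}
J.-P.~Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{setzer}
B.~Setzer, \emph{Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant}, Illinois J. Math. \textbf{25} (1981), 233--245.

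\bibitem{wirsing}
E.~Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}

\end{document}
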